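\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\large\bf EXACT QUADRATIC SOLITONS AND FORBIDDEN DIRECTIONS\\ IN CUBIC CRYSTALS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the directions in which a cubic crystal with quadratic
($\chi^{(2)}$) nonlinearity can carry a spatial soliton. The vectorial
Maxwell equations are used with no paraxial approximation and no restriction
on the polarization. Close to phase matching, weak-field solitons are proved
to exist, in both one and two transverse dimensions, for every direction other
than a cube axis. If the higher harmonics are nonresonant, all of them may be
retained, together with the rectified field, and the solitons then solve the
untruncated equations. Along a cube axis there is no (2+1)-dimensional soliton
of any width or amplitude, and no weak (1+1)-dimensional one. We also settle
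several questions left open by Gisin and Malomed. Their TE compatibility
conditions hold precisely when the fundamental field lies along a face or body
diagonal. Their TM model has a symmetric soliton for every propagation
constant above cutoff, and no soliton of the opposite parity.
\end{abstract}

\section{Introduction}

A noncentrosymmetric cubic crystal is isotropic in the linear approximation,
so a beam senses its orientation only through the $\chi^{(2)}$ tensor. Gisin
and Malomed \cite{GM} used this fact to derive nonparaxial equations for planar
beams made of a fundamental-frequency (FF) and a second-harmonic (SH) wave.
They obtained solitons for special orientations, which admit a purely
transverse-electric (TE) or transverse-magnetic (TM) FF wave; the TM solitons
were found numerically. For a general orientation all the field components are
coupled, and this case was not solved. Beams confined in two dimensions, and
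the other harmonics generated by the nonlinearity, were not considered.

The aim of this work is to remove these restrictions. The main result is that,
near phase matching, {\em weak-field solitons exist in every direction except
the cube axes}. The axial case, which is simpler, is treated in section 2. The
vanishing of the plane-wave coupling does not settle it, since a finite beam
has a longitudinal field, and this field does couple the harmonics. Solitons
are excluded there by exact integral identities. In section 3 we construct
solitons in all the other, {\em oblique}, directions. In section 4 we return
to the models of Ref.~\cite{GM}, find all the TE orientations, and prove
existence and parity properties of the TM solitons.

Let $\tilde E_1,\tilde E_2,\tilde E_3$ be the components of the electric field
along the cube axes, and put
\begin{equation}
W(E)=\tilde E_1\tilde E_2\tilde E_3,\qquad
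N(E)=\partial W/\partial E\equiv T(E,E),
\end{equation}
where $T$ is symmetric and bilinear. As in Ref.~\cite{GM}, the nonlinear part
of the displacement is $4dN(E)$, with a constant $d\neq0$. The beam propagates
along the $z$ axis of an arbitrarily oriented frame. The real fields depend on
$n$ transverse coordinates, $r=x$ or $r=(x,y)$, and on the phase
$\Phi=\beta z-\omega t$:
\begin{equation}
E=\sum_{m\in S}E^{(m)}(r)\,e^{im\Phi},
\end{equation}
and similarly for $H$ and $D$. Here $S=-S$ is any set of integers containing
$1$ and $2$, and $\Pi$ will denote the projection onto these harmonics. The
choice $S=\{\pm1,\pm2\}$, $n=1$ is that of Ref.~\cite{GM}. For $S=\mathbb Z$
nothing is discarded.

The permittivities $\varepsilon_m=\varepsilon_{-m}$ at the frequencies
$m\omega$, $m\in S$, are assumed to lie between two positive constants. Put
$\nu=\omega/c\beta$ and $\mu_m=\nu^2\varepsilon_m$, and let $\hat\mu$ multiply
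the $m$-th harmonic by $\mu_m$. We measure $r$ in units of $1/\beta$ and
multiply $E$, $H$, $D$ by $4d\nu^2$, $4d\nu^3$, $4d\nu^4$, respectively. With
$\nabla=(\partial_x,\partial_y,\partial_\Phi)$, Maxwell's equations become
\begin{equation}
\begin{gathered}
\nabla\times E=\partial_\Phi H,\qquad \nabla\times H=-\partial_\Phi D,\qquad
\nabla\cdot D=\nabla\cdot H=0,\\
D=\hat\mu E+\Pi N(E).
\end{gathered}\label{Max}
\end{equation}
Angular brackets denote the average over $\Phi$. We write $\int f$ for
$\int\langle f\rangle\,d^nr$ and $(f,g)$ for $\int f\cdot g$; the norms
$\|\cdot\|_2$ and $\|\cdot\|_4$ refer to the same measure. A {\em soliton} is
a nonzero solution of Eqs.~(\ref{Max}) for which $E$ is bounded, and $E$, $H$
and their first derivatives are square integrable. The static magnetic field
of a soliton has zero curl and divergence, so $H^{(0)}=0$.

We end the introduction with the closest earlier work. Quadratic solitons are
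reviewed in Ref.~\cite{review}, and their existence is proved for paraxial
envelope equations \cite{paraxial}. Nonparaxial effects in planar two-harmonic
beams were also studied in Refs.~\cite{narrow}. For Maxwell's equations
themselves, existence theorems cover monochromatic beams in media with a
time-averaged focusing nonlinearity \cite{Stuart,MR}, and polychromatic TE
waves in media with a $\chi^{(3)}$ nonlinearity \cite{OR}. These theorems rely
on a symmetric ansatz or on a nonnegative convex nonlinear potential, and
neither is available here. The method of section 3 is adapted from the
variational reduction developed for water waves by Buffoni, Groves and
Wahl\'en, and by Ehrnstr\"om and Groves \cite{water}. Section 2 starts from a
virial identity of the von Laue--Pohozaev type \cite{virial}.

\section{The axial case}

Let $z$ be a cube axis, and write $E_\perp=(E_x,E_y)$. For any $S$ we prove
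the following.

\medskip\noindent
{\bf (A)} {\em If $n=2$ and $\mu_m\neq1$ for all $m\neq0$, there is no
soliton. If $n=1$ and $\mu_m<1$ for all $m\neq0$, every soliton satisfies
$\sup|E_\perp|\geq\sqrt3\,\mu_*$, where $\mu_*=\inf_{m\in S}\mu_m$.}
\medskip

In physical units the last inequality reads
$4|d|\sup|E_\perp|\geq\sqrt3\,\inf\varepsilon_m$. The field-induced change of
the permittivity would thus have to exceed the smallest linear permittivity.

For a transverse index $j$, Eqs.~(\ref{Max}) give
\[
\nabla\cdot(E_jD+H_jH)
=D\cdot\partial_jE+H\cdot\partial_jH-\partial_\Phi(D\times H)_j .
\]
Since $\hat\mu$ and $\Pi$ are symmetric and $\Pi E=E$, the average of the
right-hand side over $\Phi$ is $\partial_j\langle U\rangle$, where
$U=\frac12E\cdot\hat\mu E+W+\frac12|H|^2$. Multiply the averaged equation by
$r_j\zeta(r/R)$, where $\zeta$ is a smooth cutoff equal to $1$ near the
origin. Integrating by parts and letting $R\to\infty$, we obtain
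\begin{equation}
(E_j,D_j)+\|H_j\|_2^2=\int U \label{vir}
\end{equation}
for each of the $n$ coordinates $r_j$.

In the axial case $W$ is linear in $E_z$ and quadratic in $E_\perp$. Therefore
\begin{equation}
E_zN_z=W,\qquad E_\perp\cdot N_\perp=2W,\qquad
|N_\perp|=|E_z|\,|E_\perp|. \label{hom}
\end{equation}
With $L\equiv(E_z,\hat\mu E_z)\geq\mu_*\|E_z\|_2^2$, it follows that
\begin{equation}
2\int U=(E_\perp,D_\perp)+L+\|H\|_2^2. \label{U}
\end{equation}

Let $n=2$. Adding the two identities (\ref{vir}) and using Eq.~(\ref{U}), we
find that the nonlinearity cancels:
\begin{equation}
L+\|H_z\|_2^2=0 .
\end{equation}
Hence $E_z=H_z=0$, and so $N_\perp=0$. For $m\neq0$, the transverse components
of the curl equations now give $D_\perp^{(m)}=E_\perp^{(m)}$, that is,
$(1-\mu_m)E_\perp^{(m)}=0$. The static field $E^{(0)}$ has zero curl and
divergence and is square integrable, so it vanishes too. This proves the first
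part of (A).

Let $n=1$. For any orientation of the crystal, Eqs.~(\ref{Max}) and square
integrability give $E_y^{(0)}=E_z^{(0)}=D_x^{(0)}=0$, then $H_x=-E_y$ and
$H_y=D_x$, and
\begin{align}
\partial_xE_y&=\partial_\Phi H_z, &
\partial_xH_z&=\partial_\Phi(D_y-E_y), \label{p1}\\
\partial_xE_z&=\partial_\Phi(E_x-D_x), &
\partial_xD_x&=-\partial_\Phi D_z. \label{p2}
\end{align}
Integrate the $x$-derivatives of $H_z^{(m)}E_y^{(-m)}$ and of
$E_z^{(m)}D_x^{(-m)}$, divide by $im$, and sum over $m\neq0$. This yields
\begin{equation}
(E_y,D_y)=\|E_y\|_2^2+\|H_z\|_2^2,\qquad
(E_x-D_x,D_x)=-(E_z,D_z). \label{p3}
\end{equation}
Equations (\ref{vir}), (\ref{U}) and the first of Eqs.~(\ref{p3}) imply
\begin{equation}
(E_x-D_x,D_x)=L+2\|H_z\|_2^2. \label{p4}
\end{equation}
As $(E_z,D_z)=L+\int W$, the second of Eqs.~(\ref{p3}) shows that
$\int W=-2L-2\|H_z\|_2^2$. Consequently
\begin{equation}
(E_x,N_x)=2\int W-(E_y,N_y)
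=-4L-5\|H_z\|_2^2-\big(E_y,(1-\hat\mu)E_y\big). \label{p5}
\end{equation}
Add Eqs.~(\ref{p4}) and (\ref{p5}), and substitute
$E_x=\hat\mu^{-1}(D_x-\Pi N_x)$. The result is
\[
3L+3\|H_z\|_2^2+\big(E_y,(1-\hat\mu)E_y\big)
+\big(D_x,(\hat\mu^{-1}-1)D_x\big)=\big(\Pi N_x,\hat\mu^{-1}\Pi N_x\big).
\]
Every term on the left is nonnegative, because $E_y$ and $D_x$ have no static
part. By Eq.~(\ref{hom}), the right-hand side is at most
$L\sup|E_\perp|^2/\mu_*^2$. If $\sup|E_\perp|<\sqrt3\,\mu_*$, this forces
$E_z=0$, then $N_x=E_y=D_x=0$, and finally $E_x=0$. The proof of (A) is
complete.

\section{The oblique case}

Let $\theta>0$ be the angle between $z$ and the nearest cube axis. For $n=1$,
the $x$ axis may be any direction normal to $z$. We assume that $\mu_1<1$ and
$\mu_2<1$, and that for some $\delta\in(0,1)$
\begin{equation}
\mu_m\geq\delta\quad(m\in S),\qquad
\mu_m\leq1-\delta\quad(m\in S,\ |m|\geq3). \label{nr}
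\end{equation}
The second condition keeps the higher harmonics out of resonance with
radiation. It is empty in the two-harmonic model. Define
\[
\kappa_j=\sqrt{1-\mu_j}\quad(j=1,2),\qquad
\Gamma=\kappa_+\left(\kappa_1/\kappa_-\right)^{2-n/2},
\]
where $\kappa_-$ and $\kappa_+$ are the smaller and the larger of
$\kappa_1,\kappa_2$. In particular, $\Gamma=\kappa_2$ if
$\varepsilon_1\geq\varepsilon_2$.

\medskip\noindent
{\bf (B)} {\em There are constants $c_0,C_0>0$, depending only on $\delta$,
such that Eqs.~(\ref{Max}) have a soliton, for $n=1$ or $n=2$, whenever
\begin{equation}
\Gamma\leq c_0\,\theta. \label{win}
\end{equation}
The soliton is smooth, vanishes as $|r|\to\infty$, has nonzero FF and SH
components, and satisfies $\sup|E|\leq C_0\Gamma/\theta$.}
\medskip

In the proof, $c$ and $C$ denote positive constants that depend only on
$\delta$.

We begin by converting Eqs.~(\ref{Max}) into an integral equation. Write
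$f=\sum_m\int\hat f(p)e^{i(\xi\cdot r+m\Phi)}d^n\xi$ with
$p=(\xi_x,\xi_y,m)$, where $\xi_y=0$ if $n=1$. Let $Q=pp^{\rm T}/|p|^2$ and
$P=1-Q$. Define a Fourier multiplier by
\begin{equation}
G(p)=\frac{m^2}{|\xi|^2+m^2(1-\mu_m)}\,P-\frac{1}{\mu_m}\,Q
\qquad(m\in S), \label{G}
\end{equation}
and $G=0$ for $m\notin S$. Its symbol is real, symmetric and even in $p$. The
equation
\begin{equation}
E=GN(E) \label{int}
\end{equation}
says that $Q\hat D=0$ and $|p|^2P\hat E=m^2P\hat D$. It is therefore
equivalent to Eqs.~(\ref{Max}), with $\hat H=p\times\hat E/m$ for $m\neq0$ and
$H^{(0)}=0$.

Split $G=G_1+G_0$, where $G_1$ is the first term of Eq.~(\ref{G}) restricted
to the set $\{|m|=1,2;\ |\xi|\leq1\}$. By Eq.~(\ref{nr}),
$|G_0(p)|\leq\max(4,1/\delta)$. Let $X$ be the Hilbert space of real
square-integrable fields $w$ whose transforms are supported in this set and
satisfy $Q\hat w=0$, with the norm
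\[
\|w\|^2=(w,G_1^{-1}w)=\sum_{|m|=1,2}\int
\Big(m^{-2}|\nabla_rw^{(m)}|^2+\kappa_{|m|}^2|w^{(m)}|^2\Big)d^nr .
\]
The range of $G_0$ is orthogonal to $X$ in $L^2$. It suffices to find $w\in X$
and $h$ such that
\begin{equation}
h=G_0N(w+h),\qquad w=G_1N(w+h), \label{sys}
\end{equation}
since $E=w+h$ then solves Eq.~(\ref{int}).

Next we eliminate $h$. Let $\|f\|_A$ and $\|f\|_B$ be the $L^1$ and $L^2$
norms of $e^{|p|}\hat f(p)$, including the sum over $m$. The first bounds $f$
and each of its derivatives uniformly, and the second bounds them in $L^2$.
The operator $G_0$ is bounded in $A$, $B$ and $L^2$. By Young's inequality,
multiplication by $f$ has norm at most $\|f\|_A$ in each of these spaces. Put
$\lambda=\kappa_-^{\,n/2-2}\geq1/\kappa_-$. For $w\in X$ we have
$\|w\|_2\leq\|w\|/\kappa_-$ and $\|\nabla_rw\|_2\leq2\|w\|$. The bounded
support of $\hat w$, and the Gagliardo--Nirenberg inequality
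$\|f\|_4^2\leq C\|\nabla_rf\|_2^{n/2}\|f\|_2^{2-n/2}$ applied to each
harmonic, give
\begin{equation}
\|w\|_A+\|w\|_B\leq C\lambda\|w\|,\qquad
\|w\|_4^2\leq C\lambda\|w\|^2. \label{GN}
\end{equation}

Suppose that $\lambda\|w\|<c_1$, with a small $c_1(\delta)$. The map
$h\mapsto G_0N(w+h)$ is then a contraction of a small ball in $A$. Its fixed
point $h(w)$ depends smoothly on $w$ in $A$, and $\|h\|_A\leq C\|w\|_A^2$. It
satisfies
\[
h=\big[1-G_0T(2w+h,\,\cdot\,)\big]^{-1}G_0N(w),
\]
where the Neumann series converges in $A$, $B$ and $L^2$. Thus $h(w)$ is also
smooth with values in $L^2$, and
\begin{equation}
\|h\|_B\leq C\|w\|_A\|w\|_B,\qquad
\|h\|_2\leq C\|w\|_4^2\leq C\lambda\|w\|^2. \label{h}
\end{equation}
Its derivative $\dot h$ in a direction $\psi\in X$ solves
$\dot h=2G_0T(w+h,\psi+\dot h)$, whence
\begin{equation}
\|\dot h\|_2\leq C\big(\|w\|_4\|\psi\|_4+\|h\|_2\|\psi\|_A\big)
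\leq C\lambda\|w\|\,\|\psi\|. \label{hdot}
\end{equation}

The remaining equation is variational. With $h=h(w)$, set
\[
I(w)=\tfrac12\|w\|^2-\int W(w+h)+\tfrac12\big(h,N(w+h)\big).
\]
Because $h=G_0N(w+h)$ and $G_0$ is symmetric, the terms containing $\dot h$
cancel in the first derivative:
\begin{equation}
I'(w)\phi=(w,G_1^{-1}\phi)-\big(N(w+h),\phi\big). \label{dI}
\end{equation}
Critical points of $I$ therefore solve Eqs.~(\ref{sys}). Write
$I(w)=\frac12\|w\|^2-\int W(w)-R(w)$. Then $R(0)=0$, $R'(0)=0$, and
\[
R''(w)(\phi,\psi)=2\big(T(h,\psi)+T(w,\dot h)+T(h,\dot h),\,\phi\big).
\]
Up to a constant, the three terms are bounded by
$\|h\|_2\|\psi\|_4\|\phi\|_4$, $\|w\|_4\|\dot h\|_2\|\phi\|_4$ and
$\|h\|_2\|\dot h\|_2\|\phi\|_A$. Equations (\ref{GN})--(\ref{hdot}) give
\begin{equation}
\|R''(w)\|\leq C\lambda^2\|w\|^2. \label{R}
\end{equation}
This estimate controls all the cascaded interactions, including those mediated
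by the rectified field.

The orientation enters through the size of the cubic term,
\[
s=\sup_{\|w\|=1}\int W(w),
\]
which is finite by Eq.~(\ref{GN}). Let $(k_1,k_2,k_3)$ be the unit vector
along $z$ in the crystal frame, with the axes numbered so that
$|k_3|=\cos\theta$. Choose $\sigma_i=\pm1$ with $\sigma_ik_i=|k_i|$, and put
$\tau=(|k_1|+|k_2|)/k_3$. Then $\tan\theta\leq|\tau|\leq2$, and
$(\sigma_1,\sigma_2,-\tau)$ is normal to $z$. Normalizing this vector, and
reversing it if necessary, we get a transverse unit vector $v$ with
\begin{equation}
W(v)=|\tau|\,(2+\tau^2)^{-3/2}\geq\theta/15. \label{v}
\end{equation}
Fix a real function $\chi(r)$ with $\int\chi^3=1$ whose transform is smooth
and supported in $|\xi|\leq1$. Take
\[
w=P\big[v\,\chi(\kappa_1r)\,(a_1\cos\Phi+a_2\cos2\Phi)\big],\qquad
a_1=\kappa_1^{n/2-1},\quad a_2=\kappa_1^{n/2}/\kappa_+ .
\]
This field lies in $X$, and $\|w\|\leq C$. On the support of its transform,
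$|Qv|\leq|\xi|\leq\kappa_1$. In each harmonic, $P$ therefore changes the
profile $v\chi(\kappa_1r)$ by $O(\kappa_1)$ uniformly and by
$O(\kappa_1^{1-n/2})$ in $L^2$. Only products of two FF factors and one SH
factor survive the averaging of $W$, so
\[
\int W(w)=\tfrac34\,a_1^2a_2\,\kappa_1^{-n}\big[W(v)+O(\kappa_1)\big].
\]
Since $\kappa_1\leq\Gamma\leq c_0\theta$, for small $c_0$ we conclude that
$s\geq c\,\theta\,\kappa_1^{n/2-2}/\kappa_+$. Equivalently,
\begin{equation}
\lambda/s\leq C\,\Gamma/\theta\leq Cc_0. \label{small}
\end{equation}

We can now produce approximate critical points by minimizing over a local
Nehari manifold \cite{water,SW}. If $c_0$ is small enough, Eqs.~(\ref{R}) and
(\ref{small}) show that the functional
\[
J(u)\equiv s^2I(u/s)=\tfrac12\|u\|^2-V(u)-\rho(u),\qquad
V(u)\equiv s^{-1}\int W(u),
\]
is defined for $\|u\|\leq1$, and that $\|\rho''(u)\|\leq\|u\|^2/100$. Hence
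$\|\rho'(u)\|\leq\|u\|^3/300$ and $|\rho(u)|\leq1/1200$. The supremum of $V$
on the unit sphere is $1$.

Let $\|e\|=1$ and $V(e)>1/2$. On $0<t\leq1$, the function
\[
t^{-1}\frac{d}{dt}J(te)=1-3tV(e)-t^{-1}\rho'(te)e
\]
has a negative derivative. It is positive at $t=1/4$ and negative at $t=1$.
Its only zero $t(e)$ thus depends smoothly on $e$, and maximizes $J(te)$ on
$[0,1]$. The maximum $j(e)$ satisfies
\[
\Big|\,j(e)-\frac1{54\,V(e)^2}\Big|\leq\frac1{1200}.
\]
On the closed set $\{\|e\|=1,\ V(e)\geq2/3\}$ the infimum of $j$ is below
$0.02$, whereas $j>0.03$ wherever $V\leq3/4$. Ekeland's principle
\cite{Ekeland} provides a minimizing sequence $e_k$ such that
$j(e)\geq j(e_k)-\|e-e_k\|/k$ throughout this set. Eventually $V(e_k)>3/4$, so
the derivative of $j$ along the sphere tends to zero at $e_k$. Put
$u_k=t(e_k)e_k$. Then $J'(u_k)e_k=0$, and $j'(e_k)\phi=t(e_k)J'(u_k)\phi$ for
$\phi$ orthogonal to $e_k$ in $X$. The fields $w_k=u_k/s$ therefore satisfy
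\begin{equation}
\|w_k\|\leq1/s,\qquad \int W(w_k)\geq\frac1{100\,s^2},\qquad
I'(w_k)\to0. \label{PS}
\end{equation}

It remains to pass to the limit, with all parameters fixed. Since
$\int W(w_k)\leq\sup|w_k|\,\|w_k\|_2^2$, the numbers $\sup|w_k|$ are bounded
away from zero. Shifts of $r$ and $\Phi$ preserve $X$ and $I$, so we may
assume the same of $|w_k(0,0)|$. The fields $w_k$ and $h_k=h(w_k)$ are bounded
in $A$ and $B$. Along a subsequence they converge, weakly in $B$ and locally
uniformly, to some $w\in X$ and $h$, with $0<\|w\|\leq1/s$. The fields
$N(w_k+h_k)$ are bounded in $L^2$ and converge locally uniformly, so they
converge weakly to $N(w+h)$. The equation for $h_k$, together with
Eqs.~(\ref{dI}) and (\ref{PS}), now shows that $w$ and $h$ solve
Eqs.~(\ref{sys}).

The field $E=w+h$ belongs to $B$. Hence $E$ and $H$ lie in every Sobolev space
over $L^2$, are smooth, and vanish at infinity. Moreover,
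$\sup|E|\leq C\lambda/s\leq C_0\Gamma/\theta$. The difference $h-h(w)$ equals
$G_0T\big(2w+h+h(w),\,h-h(w)\big)$, where the first argument is uniformly
small; taking $L^2$ norms gives $h=h(w)$. Thus $u=sw$ is a critical point of
$J$, and $3V(u)=\|u\|^2-\rho'(u)u>0$. This is possible only if $w^{(1)}\neq0$
and $w^{(2)}\neq0$. The same holds for $E$, because $h$ is orthogonal to $X$.
This proves (B).

Statements (A) and (B) combine most simply at phase matching. {\em Let
$\varepsilon_1=\varepsilon_2$, and let the permittivities of the retained
harmonics with $|m|\geq3$ be bounded by a number smaller than
$\varepsilon_1$. Then (2+1)-dimensional solitons with
$\beta>\omega\sqrt{\varepsilon_1}/c$ exist if and only if $z$ is not a cube
axis.} Indeed, $\Gamma\to0$ as $\beta$ decreases to
$\omega\sqrt{\varepsilon_1}/c$, while $\delta$ stays fixed. The same criterion
holds for planar solitons of arbitrarily small amplitude. For $S=\mathbb Z$,
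the assumptions are met by the two-resonance Sellmeier law
\[
\varepsilon_m=1+\frac1{2-m^2}+\frac2{5-m^2},
\]
for which $\varepsilon_0=19/10$, $\varepsilon_1=\varepsilon_2=5/2$, and
$5/14\leq\varepsilon_m<1$ when $|m|\geq3$. Exact matching is not needed for
existence: condition (\ref{win}) holds on an interval of $\beta$ whenever
$|\varepsilon_1-\varepsilon_2|/\varepsilon_1$ is a sufficiently small multiple
of $\theta^2$.

\section{TE and TM solitons}

In this section $n=1$, $S=\{\pm1,\pm2\}$ and $0<\mu_{1,2}<1$, as in
Ref.~\cite{GM}. No parameter is assumed small. Several compatible TE
orientations were listed in that work, and the complete list was left open.

\medskip\noindent
{\bf (C)} {\em If a soliton has $E^{(1)}=a(x)\hat y$, then $\hat y$ is a face
diagonal or a body diagonal of the cube. For these $\hat y$, the TE
compatibility conditions hold for every $z$ normal to $\hat y$.}
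\medskip

Let $M=T(\hat y,\cdot\,)$, which is a symmetric traceless matrix, and
$b=M\hat y=N(\hat y)$. The nonlinear sources are $N^{(2)}=a^2b$ and
$N^{(1)}=2\bar aME^{(2)}$. If $b=0$ or $a\equiv0$, both vanish and there is no
soliton. By Eqs.~(\ref{p2}), $N^{(1)}_x=N^{(1)}_z=0$; these are the
compatibility conditions. The function $a$ solves a homogeneous real-linear
second-order equation, so it cannot vanish on an interval. Hence $ME^{(2)}$ is
everywhere parallel to $\hat y$. By Eq.~(\ref{G}),
\[
\hat E^{(2)}=\frac{4\mu_2b-p\,(p\cdot b)}{\mu_2(\xi^2+4\kappa_2^2)}\;
\widehat{a^2},\qquad p=(\xi,0,2).
\]
As $\widehat{a^2}\neq0$ on some interval, compatibility is equivalent to the
polynomial identities
\begin{equation}
4\mu_2(Mb)_j=(b_x\xi+2b_z)(M_{jx}\xi+2M_{jz}),\qquad j=x,z. \label{TE}
\end{equation}

If $b_x=b_z=0$, they hold. In this case $N(\hat y)$ is a nonzero multiple of
$\hat y$. Equivalently, the crystal components of $\hat y$ satisfy
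$y_1^2=y_2^2=y_3^2$, so that $\hat y$ is a body diagonal.

If $b_x\neq0$, Eqs.~(\ref{TE}) force $M_{xx}=M_{xz}=M_{zz}=0$. If
$b_x=0\neq b_z$, they force $M_{xx}=M_{xz}=0$; then
$(Mb)_z=b_z(M_{yy}+M_{zz})=0$, and again $M_{zz}=0$. In both cases the
bilinear form of $M$ vanishes on the plane normal to $\hat y$, and the trace
gives $3W(\hat y)=M_{yy}=0$. Say $y_3=0$. Evaluating the form on $(0,0,1)$ and
$(y_2,-y_1,0)$ gives $y_1^2=y_2^2$, so $\hat y$ is a face diagonal.
Conversely, for a face diagonal, $b$ and $E^{(2)}$ lie in the plane normal to
$\hat y$, which $M$ maps into the line of $\hat y$. This proves (C). TE
solitons are thus confined to ten great circles of propagation directions,
whereas (B) covers all directions except the axes.

We turn to the TM model, in which $x$ is a cube axis, $z$ is a face diagonal,
and $W=\frac12E_x(E_z^2-E_y^2)$. Put $\eta=\kappa_1x$,
$\alpha=2\kappa_2^2/\kappa_1^2$, $E_y=0$ and
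\[
E_x=2(F_t\cos\Phi+f_t\cos2\Phi),\qquad
E_z=-2\kappa_1(F\sin\Phi+f\sin2\Phi).
\]
The real amplitudes $F_t,F,f_t,f$ are those called $E,E_z,e,e_z$ in
Ref.~\cite{GM}. With a prime denoting $d/d\eta$, Eqs.~(\ref{p2}) become
\begin{gather*}
F'=F_t-Ff,\qquad (\mu_1F_t+\kappa_1^2Ff)'=\mu_1F+F_tf-Ff_t,\\
f'=\alpha f_t+F^2,\qquad (2\mu_2f_t-\kappa_1^2F^2)'=4(\mu_2f+F_tF).
\end{gather*}
Solved for the derivatives, these are the four TM equations of Ref.~\cite{GM}.
Eliminating $F_t$ and $f_t$, and writing $q=1+1/\alpha$, we obtain
\begin{equation}
\mu_1F''=\Big(\mu_1+f^2+\frac{F^2}{\alpha}-qf'\Big)F,\qquad
\frac{\mu_2}{2\alpha}f''=(\mu_2+F^2)f+qFF'. \label{TM}
\end{equation}
The origin is a hyperbolic equilibrium, so solitons decay exponentially.
Multiplying the equations by $F'$ and $f'$ and adding, we see that solitons
obey
\begin{equation}
\mu_1F'^2+\frac{\mu_2}{2\alpha}f'^2
=\mu_1F^2+\mu_2f^2+F^2f^2+\frac{F^4}{2\alpha}. \label{first}
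\end{equation}

\medskip\noindent
{\bf (D)} {\em For all $0<\mu_{1,2}<1$ there is a TM soliton with $F$ even and
positive, $f_t$ even, and $F_t$, $f$ odd. No TM soliton has odd $F$. In every
TM soliton, $f_t$ changes sign and $\max f_t>\mu_1/(\alpha+2)$.}
\medskip

Equations (\ref{TM}) describe the critical points $u=(F,f)$ of
${\cal K}+{\cal M}$ on $H^1(\mathbb R)^2$, where
${\cal M}=\int(\mu_1F^2+\mu_2f^2)\,d\eta$ and
\begin{align}
{\cal K}&=\int\Big[\mu_1F'^2+\frac{\mu_2}{2\alpha}f'^2-qF^2f'
+F^2f^2+\frac{F^4}{2\alpha}\Big]d\eta \nonumber\\
&=\int\Big[(F'+Ff)^2+\frac{(f'-F^2)^2}{2\alpha}
-\kappa_1^2\Big(F'^2+\frac{f'^2}{4}\Big)\Big]d\eta . \label{K}
\end{align}
The scaling $u\to tu(t\eta)$ multiplies ${\cal M}$ by $t$ and ${\cal K}$ by
$t^3$. Let $\Lambda$ be the supremum of $-{\cal K}/{\cal M}^3$ over all
$u\neq0$. Let $\Lambda_s$ be its supremum over the symmetric pairs, those with
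$F$ even and $f$ odd. In what follows, constants may depend on $\mu_{1,2}$.
The estimate $|\int F^2f'|\leq C{\cal M}^{3/4}\|u'\|_2^{3/2}$ gives
\[
{\cal K}\geq c\|u'\|_2^2-C{\cal M}^3 .
\]
Thus $\Lambda<\infty$, and maximizing sequences with ${\cal M}=1$ are bounded
in $H^1$. Now take $F={\rm sech}\,\eta$ and $f=\zeta(\eta/R)\tanh\eta$, with
an even cutoff $\zeta$. As $R\to\infty$, the integrals of the first two
squares in Eq.~(\ref{K}) tend to zero, and ${\cal K}\to-\kappa_1^2$. Hence
$0<\Lambda_s\leq\Lambda$ for all parameter values.

Both suprema are attained, by a concentration-compactness argument
\cite{Lions}. If $u_k\to u$ weakly in $H^1$, then $v_k=u_k-u$ is uniformly
bounded and tends to zero locally uniformly. The mixed terms in the integrals
tend to zero, so
\begin{equation}
{\cal K}(u_k)={\cal K}(u)+{\cal K}(v_k)+o(1),\qquad
{\cal M}(u_k)={\cal M}(u)+{\cal M}(v_k)+o(1). \label{split}
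\end{equation}
Take a maximizing sequence for $\Lambda$ with ${\cal M}=1$. The numbers
$\sup|F_k|$ stay away from zero, since otherwise the only term of ${\cal K}$
that can be negative, $-q\int F_k^2f_k'$, would vanish along a subsequence.
After shifts, there is a weak limit $u$ with $l={\cal M}(u)\in(0,1]$.
Equation (\ref{split}) gives $\Lambda\leq\Lambda l^3+\Lambda(1-l)^3$, so $l=1$
and $u$ is a maximizer. It satisfies
${\cal K}'+3\Lambda{\cal M}^2{\cal M}'=0$. Rescaled so that
$3\Lambda{\cal M}^2=1$, it is a soliton.

The second of Eqs.~(\ref{TM}) implies $\int(\mu_2+F^2)f\,d\eta=0$, so $f$ has
a zero. Cut $u$ there. The two parts carry fractions $l_\pm$ of ${\cal M}$,
both positive by uniqueness for the initial-value problem. Reflecting each
part to form a symmetric pair, we find
\begin{equation}
\Lambda\leq4\Lambda_s(l_+^3+l_-^3)<4\Lambda_s. \label{strict}
\end{equation}
Take now a symmetric maximizing sequence with ${\cal M}=1$ and, without
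shifts, a weak limit $u$ with $l={\cal M}(u)\in[0,1]$. Since $v_k(0)\to0$, a
symmetric change of size $o(1)$ in $H^1$ makes $v_k(0)=0$. Applying the
definition of $\Lambda$ to each half of $v_k$, extended by zero, we get
\[
\Lambda_s\leq\Lambda_sl^3+\tfrac14\Lambda(1-l)^3 .
\]
By Eq.~(\ref{strict}) this forces $l=1$, so $u$ is a symmetric maximizer.
Replacing $F$ by $|F|$ changes neither functional. First variations of the
opposite parity vanish by symmetry, so a rescaling again gives a solution of
Eqs.~(\ref{TM}). Here $F\geq0$, and $F\not\equiv0$ because ${\cal K}<0$. As
$F$ solves a homogeneous linear second-order equation, $F>0$. This proves the
first assertion of (D).

Suppose next that a soliton has odd $F$. The second of Eqs.~(\ref{TM}) is
linear in $f$, with a positive even coefficient and an odd source, so its
unique decaying solution is odd. Then $F(0)=f(0)=0$, and Eq.~(\ref{first})
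gives $F'(0)=f'(0)=0$. The solution vanishes identically. This explains why
solitons of the opposite parity never appeared in the computations of
Ref.~\cite{GM}.

Lastly, consider any soliton at a point where $F^2$ is maximal. There $F'=0$
and $FF''\leq0$, and $F\neq0$, since $F\equiv0$ would imply $f\equiv0$. The
first of Eqs.~(\ref{TM}) gives $f'>0$ and $(\alpha+1)f_t+F^2\geq\mu_1$. As
$\mu_2<1$, Eq.~(\ref{first}) gives $f'^2>F^4+2\alpha\mu_1F^2$. Therefore
$f_t>0$ and $\alpha f_t^2>2F^2(\mu_1-f_t)$ at this point. If
$f_t\leq\mu_1/(\alpha+2)$, we would have $F^2\geq f_t$ and
$\mu_1-f_t\geq(\alpha+1)f_t$, contradicting the last inequality. On the other
hand, $\alpha\int f_t\,d\eta=-\int F^2d\eta<0$, so $f_t$ changes sign. The
proof of (D) is complete.

In physical units, the transverse SH amplitude of any such TM soliton exceeds
$\varepsilon_1/[2|d|(\alpha+2)]$. At phase matching this equals
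$\varepsilon_1/(8|d|)$, however broad the beam is. The weak solitons that (B)
provides for the same orientation are therefore different solutions.

\section{Conclusion}

We have proved that, near phase matching, Maxwell's equations in a cubic
$\chi^{(2)}$ crystal have planar and two-dimensional spatial solitons in every
direction other than the cube axes. The parameter range (\ref{win}) is uniform
in the orientation, apart from the explicit factor $\theta$. Under the
nonresonance condition (\ref{nr}), no harmonic has to be discarded. The cube
axes carry no two-dimensional solitons and no weak planar ones. For the models
of Gisin and Malomed, we have found all the TE orientations, shown that
symmetric TM solitons exist for every propagation constant above cutoff, and
excluded the opposite parity.

The constant $c_0$ has not been evaluated, and existence in a general
direction outside the range (\ref{win}) remains open. So do the effect of
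resonant higher harmonics, the existence of strong planar solitons along the
axes, the monotonic decay of the TM profile $F$, and the stability of all
these beams.

\end{document}
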